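\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\div{\mathrm{div}}
\def\O{\mathcal{O}}
\def\eps{\varepsilon}

\begin{document}

\title[$\Q$-Gorenstein realizations of surface singularities]
{A short proof that normal surface singularities are homeomorphic to $\Q$-Gorenstein ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu-Pampu showed that the topological type of any numerically Gorenstein
normal surface singularity carries a Gorenstein structure. More generally, he
realized every topological type by a $\Q$-Gorenstein singularity with the least
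possible index and with prescribed exceptional curve. His proof combines
holomorphic plumbing with Veys' structure theorem for resolution graphs, and
relies on theorems of Laufer and Sakai in the log canonical case.
We give a proof which \emph{needs none of these three theorems}. One plumbing
construction covers all singularities, all indices and all good resolutions.
It rests on an elementary fact: \emph{a curve of positive discrepancy never
meets a curve of discrepancy at most $-1$}.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)$ be a germ of normal complex surface, and let $K$ be the canonical
bundle of a small punctured neighborhood of $0$. The \emph{topological index} of
$(X,0)$ is the least $r\geq 1$ for which $K^r$ is topologically trivial. If some
positive power of $K$ is holomorphically trivial, the germ is
\emph{$\Q$-Gorenstein}, and the least such exponent is its \emph{index}.
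\emph{Numerically Gorenstein} means of topological index $1$, and
\emph{Gorenstein} means of index $1$. Two germs are called \emph{homeomorphic}
when their links are homeomorphic as oriented manifolds.

Popescu-Pampu \cite[Theorems 4.1 and 5.4]{PP} established the following result,
which we prove again as Theorem \ref{main}:

\smallskip
\emph{A normal surface singularity of topological index $r$ is homeomorphic to a
$\Q$-Gorenstein singularity of index $r$. One can arrange that the two minimal
good resolutions have isomorphic exceptional curves.}
\smallskip

His proof is the only one we know in the literature. It equips a line bundle
over each exceptional component with a pluricanonical form which is monomial at
the double points, and then plumbs the bundles so that the forms agree. We keep
this strategy, as well as his use of roots in the Picard group to choose the
bundles.

The difficulty lies in the components of discrepancy $-1$, where no root is
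available. In \cite{PP} they are controlled by a theorem of Veys
\cite[2.10]{V}. It implies that, on the minimal good resolution of a singularity
which is not log canonical, these components are rational, pairwise disjoint and
of valency at most $2$. The construction of \cite{PP} uses all three properties.
Log canonical singularities, for which each of them can fail, are covered instead
by results of Sakai \cite{S} and, when $r=1$, of Laufer \cite{L77}.

We show that none of the three properties is needed. There are two
simplifications.

$\bullet$ It is enough to know that \emph{the neighbors of a component of
discrepancy $-1$ have non-positive discrepancies}. This follows in a few lines
from negative definiteness, on any good resolution (Lemma \ref{sign}). No class
of singularities has to be set aside.

$\bullet$ \emph{One formula}, (\ref{formula}), defines the forms for all
components and all $r$. The resulting Proposition \ref{model} takes the place of
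Propositions 3.1, 3.3, 5.2, 5.3 and Lemma 5.1 of \cite{PP}.

\medskip
Section \ref{back} lists the classical facts we use and proves the lemma on
discrepancies. Section \ref{forms} constructs the forms, and Section \ref{top}
glues them.

\section{Background and a lemma on discrepancies} \label{back}

Fix a \emph{good} resolution $(\tilde X,E)\to (X,0)$, that is, one whose
exceptional curve $E$ has normal crossings and smooth components $E_i$. We assume
$E\neq\emptyset$, since there is nothing to prove for a smooth germ. Let $g_i$ be
the genus of $E_i$ and put $e_i:=-E_i^2$. We call the singular points of $E$ its
\emph{nodes}. The dual graph $\Gamma$ has a vertex of weight $(g_i,-e_i)$ for each
component and an edge for each node.

We use three classical facts about such curves. First, $E$ is connected and its
intersection form is negative definite \cite{M}. Second, any compact connected
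curve with negative definite intersection form on a smooth surface can be
contracted to a normal point \cite{G}. Third, the oriented link of $(X,0)$ is
determined by the weighted graph $\Gamma$ \cite{M,N}.

The \emph{canonical cycle} $Z=\sum k_iE_i$ is the rational cycle with
$Z\cdot E_i=K_{\tilde X}\cdot E_i$ for all $i$, and $k_i$ is the
\emph{discrepancy} of $E_i$. By adjunction,
\begin{equation} \label{adj}
(Z+E_i)\cdot E_i=2g_i-2,
\end{equation}
so $Z$ depends only on $\Gamma$. In terms of the $\Q$-divisor
$D_i:=\sum_{j\neq i}k_j\,E_j|_{E_i}$ on $E_i$, this reads
\begin{equation} \label{deg}
\deg D_i=2g_i-2+(k_i+1)e_i.
\end{equation}

The next lemma is standard; the case $s=1$ is due to Durfee \cite{D}.

\begin{lemma} \label{index}
The bundle $K^s$ is topologically trivial if and only if $sZ$ is integral.
\end{lemma}

\begin{proof}
Let $U$ be a compact tubular neighborhood of $E$. In the exact sequence of
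integral cohomology $H^2(U,\partial U)\to H^2(U)\to H^2(\partial U)$, duality
identifies the first arrow with the map from $\bigoplus\Z E_i$ to its dual given
by the intersection form. So $s\,c_1(K_{\tilde X})$ vanishes on the link
$\partial U$ exactly when $sZ\in\bigoplus\Z E_i$.
\end{proof}

Here is the fact on which our proof rests. For the minimal good resolution of a
singularity which is not log canonical, it is a consequence of \cite[2.10]{V}.
The direct argument below enlarges a cycle one component at a time, a device
from the work of Artin \cite{A} and Laufer \cite{L72} on the fundamental cycle.

\begin{lemma} \label{sign}
If $k_i\leq-1$ and $E_j$ meets $E_i$, then $k_j\leq 0$.
\end{lemma}

\begin{proof}
Suppose that $k_j>0$. Write $Z=P-N$ with $P,N$ effective and without common
components. Consider the integral cycles $C\geq E_j$ which are supported on the
components of $P$ and satisfy $(Z+C)\cdot C\geq-2$. By (\ref{adj}), $E_j$ is one
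of them. By negative definiteness there are finitely many, so we may take a
maximal one $C$. For each component $E_h$ of $P$, maximality and (\ref{adj}) give
$$-2>(Z+C+E_h)\cdot(C+E_h)\geq-4+2\,C\cdot E_h,$$
hence $C\cdot E_h\leq0$. One of these numbers is negative, because $C^2\leq-1$.
Therefore $P\cdot C<0$. Moreover $N\cdot C\geq E_i\cdot E_j\geq1$. It follows that
$$(Z+C)\cdot C=P\cdot C-N\cdot C+C^2<-2,$$
a contradiction.
\end{proof}

Together with (\ref{deg}), this yields:

\begin{corollary} \label{eff}
If $k_i=-1$, then $-D_i$ is effective, of degree $2-2g_i\leq2$.
\end{corollary}

\section{Pluricanonical forms on line bundles} \label{forms}

Let $r$ be the topological index of $(X,0)$, so that all $rk_i$ are integers. As
in \cite{PP}, a \emph{form of weight $r$} on a complex manifold is a section of
the $r$-th power of its canonical bundle. Our forms will be meromorphic.

Plumbing exchanges two coordinates, which changes the sign of their wedge
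product. We prepare for this by orienting $\Gamma$. Call a node
$p\in E_i\cap E_j$ \emph{logarithmic} if $k_i=k_j=-1$. By Corollary \ref{eff},
each component contains at most two logarithmic nodes, so the corresponding edges
form disjoint paths and cycles. Orient each of these paths and cycles coherently,
and the other edges arbitrarily. For a node $p\in E_i$, put $\eps_{i,p}=1$ if the
edge $p$ leaves the vertex $i$, and $\eps_{i,p}=-1$ otherwise. Thus \emph{the two
signs at a node are opposite, and so are the signs $\eps_{i,p}$, $\eps_{i,q}$ of
two logarithmic nodes $p\neq q$ of $E_i$}.

\begin{proposition} \label{model}
For each $i$, there are a line bundle $\psi_i:L_i\to E_i$ of degree $-e_i$ and a
form $\alpha_i$ of weight $r$ on its total space such that:
\begin{enumerate}
\item $\div(\alpha_i)=rk_i\,E_i+\psi_i^*(rD_i)$, where $E_i$ is the zero section;
\item for each node $p\in E_i\cap E_j$, there are a coordinate $z$ on $E_i$
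centered at $p$ and a linear fiber coordinate $t$ over a neighborhood of $p$ in
which
$$\alpha_i=t^{rk_i}z^{rk_j}\,(\eps_{i,p}\,dt\wedge dz)^r.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m:=r(k_i+1)$. We choose $L_i$ of degree $-e_i$ with
$$K_{E_i}^r\otimes L_i^{-m}\simeq\O(rD_i).$$
To see that this is possible, note that the two sides have the same degree by
(\ref{deg}). If $m\neq0$, we conclude by the divisibility of the torus
$\mathrm{Pic}^0(E_i)$. If $m=0$, any $L_i$ will do: by Corollary \ref{eff}, either
$E_i\simeq\P^1$, or $E_i$ is elliptic and $D_i=0$.

Let $\eta$ be a meromorphic section of $K_{E_i}^r\otimes L_i^{-m}$ with divisor
$rD_i$. Given a local coordinate $z$ on $E_i$ and a local frame $\sigma$ of $L_i$,
with associated fiber coordinate $t$, write
$\eta=h(z)\,(dz)^r\otimes\sigma^{-m}$ and set
\begin{equation} \label{formula}
\alpha_i:=h(z)\,t^m\Big(\frac{dt}{t}\wedge dz\Big)^r.
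\end{equation}
This does not depend on the choice of $z$. A change of frame multiplies $t$ by a
function of $z$, and alters neither $h\,t^m$ nor $\frac{dt}{t}\wedge dz$. Hence
$\alpha_i$ is globally defined, and it satisfies (1). We now prove (2), writing
$\eps:=\eps_{i,p}$.

\smallskip
$\bullet$ \emph{Suppose that $m\neq0$.} For any $z$ centered at $p$ we have
$h=\eps^rz^{rk_j}u(z)$ with $u(0)\neq0$. It suffices to replace $t$ by
$u^{1/m}t$.

\smallskip
$\bullet$ \emph{Suppose that $m=0$.} Then $\eta$ is a form of weight $r$ on $E_i$.
Putting $a:=k_j+1$, we need a coordinate $z$ centered at $p$ such that
\begin{equation} \label{onevar}
\eta=z^{ra}\,(\eps\,dz/z)^r.
\end{equation}
In any coordinate $w$ centered at $p$, we may write
$$\eta=w^{ra}\,\big(\eps\,b(w)\,dw/w\big)^r,\qquad
b(w)=\sum_{n\geq0}b_nw^n,\quad b_0\neq0.$$

We first scale $\eta$, once and for all, so that we may take $b_0=1$ at every
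logarithmic node of $E_i$. This is clearly possible if there is at most one. If
there are two, say $p$ and $q$, then $E_i\simeq\P^1$ and $D_i=-p-q$ by Corollary
\ref{eff}. Choose an affine coordinate $w$ with $w(p)=0$, $w(q)=\infty$, put
$w':=1/w$, and take
$$\eta=(\eps_{i,p}\,dw/w)^r=(\eps_{i,q}\,dw'/w')^r.$$

If $a=0$, then $p$ is logarithmic, and
$z:=w\exp\big(\sum_{n\geq1}b_nw^n/n\big)$ satisfies $dz/z=b\,dw/w$. This gives
(\ref{onevar}). If $a\neq0$, put
$$B:=\sum_{n\geq0}\frac{a\,b_n}{a+n}\,w^n,\qquad z:=w\,B^{1/a}.$$
Then $z^{ra}=w^{ra}B^r$ and $B\,dz/z=b\,dw/w$, which again gives (\ref{onevar}).
No division by zero occurs here. Indeed, by Corollary \ref{eff}, either $a>-1$, or
$E_i\simeq\P^1$ and $D_i=-2p$. In the latter case we take $w$ affine; then $\eta$
is a constant multiple of $(dw/w^2)^r$, and only the term $n=0$ is present.
\end{proof}

\begin{remark}
For $m\neq0$, the forms (\ref{formula}) agree up to constants with those obtained
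in \cite{PP} by successive pull-backs. The normal form (\ref{onevar}) is
classical, and our signs express the usual matching of residues at the nodes of a
curve; see \cite{BCGGM} for both.
\end{remark}

\section{The topology of $\Q$-Gorenstein surface singularities} \label{top}

It remains to plumb the bundles $L_i$ holomorphically, as in \cite{PP}.

\begin{theorem} \label{main}
Let $(X,0)$ be a normal surface singularity of topological index $r$, and let $E$
be the exceptional curve of any good resolution of it. Then $(X,0)$ is
homeomorphic to a normal $\Q$-Gorenstein singularity $(Y,0)$ of index $r$, which
has a good resolution whose exceptional curve is analytically isomorphic to $E$,
with the same self-intersections. If the first resolution is the minimal good
one, so is the second.
\end{theorem}

\begin{proof}
Take the bundles, forms and coordinates of Proposition \ref{model}. Choose
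$\rho>0$ so small that, on each $E_i$, the closed discs $\{|z|\leq\rho\}$ around
the nodes lie in the corresponding charts and are pairwise disjoint. Give $L_i$ a
hermitian norm equal to $|t|$ over these discs, and let $T_i\subset L_i$ be the
open disc bundle of radius $\rho$.

A node $p\in E_i\cap E_j$ determines a bidisc $\{|z|,|t|<\rho\}$ in $T_i$ and a
bidisc $\{|z'|,|t'|<\rho\}$ in $T_j$. Identify them by
$$(z',t')=(t,z).$$
The graph of this map is closed in $T_i\times T_j$, being the trace of the compact
graph defined by the closed bidiscs. Bidiscs belonging to different nodes are
disjoint. Performing all the identifications therefore gives a Hausdorff smooth
complex surface $\tilde Y$.

In $\tilde Y$, the zero sections cross transversally, and they are attached at the
same points as in $E$. Their union is thus isomorphic to $E$, and we denote it by
$E$ again. We have $E_i^2=\deg L_i=-e_i$, so its weighted dual graph is $\Gamma$.
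Since $\eps_{j,p}=-\eps_{i,p}$, on each bidisc we have
$$\alpha_j=z^{rk_j}t^{rk_i}\,(\eps_{j,p}\,dz\wedge dt)^r=\alpha_i.$$
The $\alpha_i$ therefore define a form $\alpha$ of weight $r$ on $\tilde Y$, and
$\div(\alpha)=rZ$ by Proposition \ref{model}(1).

By Grauert's theorem, $E\subset\tilde Y$ contracts to a normal singularity
$(Y,0)$. As its graph is $\Gamma$, it is homeomorphic to $(X,0)$, and its
topological index is $r$ by Lemma \ref{index}. The form $\alpha$ trivializes
$K_{Y\setminus0}^r$ holomorphically, while no smaller positive power is trivial
even topologically. Hence $(Y,0)$ is $\Q$-Gorenstein of index $r$.

Finally, a good resolution is minimal among good ones exactly when it has no
rational $(-1)$-curve whose contraction leaves it good. This condition depends
only on $\Gamma$.
\end{proof}

The case $r=1$ is the statement in the title of \cite{PP}:

\begin{corollary}
Every numerically Gorenstein normal surface singularity has the same oriented
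link, and the same exceptional curve on its minimal good resolution, as some
Gorenstein one.
\end{corollary}

\begin{remark}
The three properties used in \cite{PP} fail in the following log canonical
examples, to which the construction applies unchanged. For a simple elliptic
graph, $\eta$ is a holomorphic $1$-form on the elliptic curve. For a cusp graph,
all nodes are logarithmic and $\eta=dw/w$ on each curve of the cycle. For a
rational curve meeting three rational $(-3)$-curves at $w_1,w_2,w_3$, we have
$r=3$, and $\eta=\prod_l(w-w_l)^{-2}\,(dw)^3$ on the central curve.
\end{remark}

\end{document}
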